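\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\w}{\wedge}
\newcommand{\La}{\Lambda}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title{Limiting Carleman weights and reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angulo-Ardoy, Faraco, Guijarro and Ruiz showed that a limiting Carleman
weight restricts the Weyl tensor in dimension at least $4$, and the
Cotton-York tensor in dimension $3$. We obtain both restrictions, without
coordinates, from one observation: the reflection along a parallel vector
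fixes the curvature and its covariant derivative. We also give a short
proof of their theorem that the metrics with no such weight contain an
open and dense set.
\end{abstract}

\maketitle

\section{Introduction}

Calder\'on's problem asks whether electrical measurements on the boundary
of a body determine the conductivity inside. In the anisotropic case the
unknown is a Riemannian metric, and one of the main tools is the
construction of complex geometrical optics solutions in \cite{DKSU}. It
requires a \emph{limiting Carleman weight} (LCW): a smooth real function
$\varphi$ without critical points such that the Poisson bracket of the
real and imaginary parts of $|\xi+i\,d\varphi|_g^2$ vanishes on their
common zero set. Whether such a function exists is a question about the
conformal class $[g]$.

\begin{thm}[{\cite[Theorem 1.2]{DKSU}}]\label{DKSU}
An open Riemannian manifold $(M,g)$ with an LCW has a unit vector field
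that is parallel for some metric in $[g]$.
\end{thm}

Angulo-Ardoy, Faraco, Guijarro and Ruiz \cite{AFGR} turned this into a
test that can be applied to $g$ itself, one point at a time. Their main
result has two parts, and the purpose of this note is to give a single,
simpler proof of both. Metrics will be smooth, and parallel fields are
understood to be nowhere zero. We write $v\w v^\perp$ for the space of
bivectors $v\w w$ with $w\perp v$, and call a bivector \emph{simple} if
it is a product of two vectors.

\begin{thm}[{\cite[Theorem 1.3]{AFGR}}]\label{Weyl}
Let $n=\dim M\geq 4$, and suppose that some $\tilde g\in[g]$ has a
parallel vector field. At each $p\in M$ there is a nonzero $v\in T_pM$
such that
\[
W_p(v\w v^\perp)\subset v\w v^\perp
\]
for the Weyl operator of every metric in $[g]$. Consequently $W_p$ has
$n-1$ linearly independent simple eigenvectors.
\end{thm}

This inclusion is known as the \emph{eigenflag condition}. In dimension
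three the Weyl tensor is zero, and the Cotton-York tensor $CY$ takes its
place.

\begin{thm}[{\cite[Theorem 1.6]{AFGR}}]\label{CY}
Let $\dim M=3$, and suppose that some $\tilde g\in[g]$ has a parallel
vector field. At each $p\in M$ there is a nonzero $v\in T_pM$ such that
\[
CY_p(v,v)=0,\qquad CY_p(w_1,w_2)=0\quad\text{for all }w_1,w_2\in v^\perp .
\]
\end{thm}

\begin{cor}[{\cite[Corollary 1.7]{AFGR}}]\label{det}
A vector $v\neq0$ with these properties exists if and only if
$\det CY_p=0$.
\end{cor}

We also reprove the principal application of these obstructions.

\begin{thm}[{\cite[Theorem 1.9]{AFGR}}]\label{size}
Let $M$ be a closed manifold of dimension $n\geq3$ and let $U\subset M$ be
open and nonempty. Give the space of metrics on $M$ the $C^2$ topology if
$n\geq4$, and the $C^3$ topology if $n=3$. Then there is an open and dense
set of metrics none of which has an LCW on $U$.
\end{thm}

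In \cite{AFGR}, Theorems \ref{Weyl} and \ref{CY} are proved by two
separate calculations in product coordinates: a short one with the
components of the Schouten tensor and its Kulkarni-Nomizu product with the
metric, and another with the Christoffel symbols and the derivatives of
the Schouten tensor. The later papers \cite{An,AFG,AFGS} build on these
results. Our proof needs no local splitting of the metric and no
components of these tensors. Both theorems express the same fact, that the
conformal curvature at $p$ is fixed by the reflection in $v^\perp$
(Proposition \ref{mirror}). Their conclusions look different only because
$CY$ depends on an orientation.

The saving is greatest in Theorem \ref{size}. We keep the plan of
\cite{AFGR}, which is to perturb the metric near one point. The proof
there uses a normal form in dimension four, the Tarski-Seidenberg theorem,
an induction on $n$ and, for $n=3$, the surjectivity of a linear map on a
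$60$-dimensional space. Here it is enough to count the Weyl tensors that
change sign under a reflection and, for $n=3$, to write down one
perturbation. Results that exclude LCWs near every point, which are
stronger in that respect, can be found in \cite{LS,An}.

Parity under reflections is a familiar tool in general relativity.
Hervik, Ortaggio and Wylleman \cite{HOW} split a Lorentzian Weyl tensor
into an even (electric) and an odd (magnetic) part under time reversal.
They show that static spacetimes have no magnetic part, which is a
Lorentzian counterpart of Theorem \ref{Weyl}, and the number of odd
components used in Lemma \ref{thin} appears in their Section 3.1. The sign
rules for tensors and pseudotensors along a surface of reflection symmetry
are worked out in \cite[Section 4]{CGR}, and parity is applied to
Pontryagin forms in \cite{dK}. Proving genericity from a polynomial
obstruction and one example is also an established method; see \cite{BCS}
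for conformal Killing fields. What we add is the use of the reflection to
get all the statements above by a common route.

\section{Conformal tensors and reflections}\label{tensors}

Let $R$ be the $(0,4)$ curvature tensor, with the sign for which
$\Ric_{jl}=g^{ik}R_{ijkl}$, and let $s$ be the scalar curvature. The
Schouten, Weyl and Cotton tensors are
\begin{gather*}
S=\frac1{n-2}\Big(\Ric-\frac{s}{2(n-1)}\,g\Big),\qquad W=R-S\owedge g,\\
C(x,y,z)=(\nabla_xS)(y,z)-(\nabla_yS)(x,z),
\end{gather*}
where $\owedge$ is the Kulkarni-Nomizu product. The metric allows us to
regard $W_p$ as a symmetric operator on $\La^2T_pM$. If $n=3$, choose an
orientation of $T_pM$, with volume form $\vol$, and an orthonormal basis
$e_1,e_2,e_3$. The Cotton-York tensor at $p$ is
\begin{equation}\label{defCY}
CY(x,y)=\frac12\sum_{k,l}C(e_k,e_l,x)\vol(e_k,e_l,y).
\end{equation}
It is independent of the basis, symmetric and trace-free.

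Two classical facts are all that the obstructions require (see
\cite[Chapter 1]{Besse} and \cite{GHHM}).
\begin{enumerate}
\item[(A)] $W$ is built from $g$ and $R$, and $C$ from $g$ and $\nabla R$,
by tensor products, permutations of arguments, metric traces and linear
combinations. This is visible in the definitions.
\item[(B)] $W(e^{2f}g)=e^{2f}W(g)$, and if $n=3$ then $C(e^{2f}g)=C(g)$.
\end{enumerate}

For a nonzero $v\in T_pM$, the reflection in the hyperplane $v^\perp$ is
\[
\sigma_v(w)=w-2\,\frac{g(v,w)}{g(v,v)}\,v .
\]
It is the same map for all metrics in $[g]$. It acts on covariant tensors
by pullback, and we say that it \emph{fixes} $T$ if $\sigma_v^*T=T$.

\section{Proof of Theorem \ref{Weyl}}

The following proposition contains all the geometry.

\begin{prop}\label{mirror}
Let $n\geq3$, let $X$ be parallel for $\tilde g\in[g]$, and put $v=X_p$.
For every metric in $[g]$, the reflection $\sigma_v$ fixes $W_p$ and, if
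$n=3$, also $C_p$.
\end{prop}

\begin{proof}
By (B) it suffices to consider $\tilde g$. Since $\nabla X=0$, we have
$R(\cdot,\cdot,\cdot,X)=0$, and differentiating gives
$(\nabla_YR)(\cdot,\cdot,\cdot,X)=0$ for all $Y$. The second Bianchi
identity then gives $\nabla_XR=0$. By the symmetries of the curvature, $R$
and $\nabla R$ therefore vanish whenever any argument is $X$. As
$\sigma_v$ only adds a multiple of $v$ to each vector, it fixes $R_p$ and
$(\nabla R)_p$. It also fixes $\tilde g_p$, so (A) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Weyl}]
The reflection $\sigma_v$ is orthogonal and fixes $W_p$, so its action on
$\La^2T_pM=(v\w v^\perp)\oplus\La^2(v^\perp)$ commutes with the operator
$W_p$. This action is $-1$ on the first summand and $+1$ on the second.
Hence $W_p$ preserves $v\w v^\perp$. Being symmetric, it has a basis of
eigenvectors in this space, which has dimension $n-1$ and consists of
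simple bivectors.
\end{proof}

\begin{rem}
If one grants the local splitting $\tilde g=dt^2+g_0$, with $X$ a multiple
of $\partial_t$ and $t(p)=0$, then Proposition \ref{mirror} follows from
(B) and one sentence: the map $t\mapsto-t$ is a local isometry that fixes
$p$ and has differential $\sigma_v$ there.
\end{rem}

\begin{rem}
In dimension four a reflection interchanges self-dual and anti-self-dual
bivectors, so the two halves $W^\pm$ of a Weyl tensor that it fixes are
conjugate. For the Fubini-Study metric exactly one half is zero. This
recovers the example of \cite[Section 4]{AFGR}: no nonempty open subset of
$\mathbb{CP}^2$ has an LCW.
\end{rem}

\section{Dimension three}

\begin{proof}[Proof of Theorem \ref{CY}]
Take $v$ as in Proposition \ref{mirror}. The reflection $\sigma_v$ fixes
$g_p$ and $C_p$ and changes the sign of $\vol$, so \eqref{defCY} gives
\begin{equation}\label{odd}
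CY_p(\sigma_vx,\sigma_vy)=-CY_p(x,y).
\end{equation}
For $x=y=v$, and for $x,y\in v^\perp$, the left side equals $CY_p(x,y)$,
which must then be zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{det}]
Identity \eqref{odd} holds automatically when one argument is $v$ and the
other lies in $v^\perp$, so it is equivalent to the conclusion of Theorem
\ref{CY}. Taking determinants in it gives $\det CY_p=-\det CY_p$.
Conversely, if $\det CY_p=0$, then $CY_p=\diag(\lambda,-\lambda,0)$ in
some orthonormal basis, because its trace is zero. The reflection that
swaps the first two basis vectors satisfies \eqref{odd}.
\end{proof}

\section{Proof of Theorem \ref{size}}

We first show that few Weyl tensors are fixed by a reflection, and then
perturb the metric at one point of $U$.

\subsection{Weyl tensors fixed by a reflection}

Let $V$ be a Euclidean space with orthonormal basis $e_1,\dots,e_n$. The
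space $\calW$ of algebraic Weyl tensors consists of the
$A\in S^2(\La^2V^*)$ for which
\begin{equation}\label{weylspace}
A_{ijkl}+A_{iklj}+A_{iljk}=0,\qquad \sum_iA_{ijil}=0 .
\end{equation}
For any $A\in S^2(\La^2V^*)$, the first expression is a $4$-form and the
second is a symmetric $2$-tensor. Let $\calE\subset\calW$ be the set of
tensors fixed by at least one reflection.

\begin{lem}\label{thin}
If $n\geq4$, then $\calE$ has measure zero in $\calW$.
\end{lem}

\begin{proof}
Put $m=n-1$, and split $\calW=\calW_{\rm ev}\oplus\calW_{\rm odd}$ into
the $+1$ and $-1$ eigenspaces of $\sigma_{e_1}^*$. Each unit vector $v$ is
$\sigma_ue_1$ for some unit vector $u$, and then
$\sigma_v=\sigma_u\sigma_{e_1}\sigma_u$. So $\calE$ is the image of the
smooth map
\[
\mathbb{S}^m\times\calW_{\rm ev}\longrightarrow\calW,\qquad
(u,A)\longmapsto\sigma_u^*A .
\]
A smooth image of a manifold of smaller dimension has measure zero, so we
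only need $\dim\calW_{\rm odd}>m$.

A tensor is odd when all its nonzero components contain the index $1$ an
odd number of times. An odd element of $S^2(\La^2V^*)$ is thus given by
$m\binom m2$ free components $A_{1abc}$, with $a,b,c\geq2$ and $b<c$. The
two expressions in \eqref{weylspace} are then odd too. An odd $4$-form has
$\binom m3$ components and an odd symmetric $2$-tensor has $m$. Since
$m\geq3$,
\[
\dim\calW_{\rm odd}\geq m\binom m2-\binom m3-m=\frac{m(m^2-4)}3>m .
\qedhere
\]
\end{proof}

\begin{rem}
A symmetric operator that preserves $v\w v^\perp$ also preserves its
orthogonal complement, so $\calE$ is exactly the set of Weyl tensors with
the eigenflag condition. The count above bounds its codimension from below
by $\frac13m(m^2-4)-m=\frac13n^3-n^2-\frac43n+2$. This is the exact value
found in \cite[Theorem 6.1]{AFGR}; we do not need the equality.
\end{rem}

\subsection{The open set}

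Fix $p\in U$. For $n\geq4$, let $\calO$ be the set of metrics $g$ such
that no $g_p$-orthogonal reflection fixes $W(g)_p$. For $n=3$, let $\calO$
be the set of metrics with $\det CY(g)_p\neq0$. An LCW on $U$ restricts to
one on a small ball around $p$. By Theorem \ref{DKSU}, Proposition
\ref{mirror}, Theorem \ref{CY} and Corollary \ref{det}, no metric in
$\calO$ has an LCW on $U$.

For $n=3$ the set $\calO$ is open because $CY(g)_p$ depends continuously
on $g$ in the $C^3$ topology. For $n\geq4$, suppose that $g_k\to g$ in
$C^2$, and that $W(g_k)_p$ is fixed by the $g_k$-reflection along a vector
$v_k$. We may assume that $|v_k|_g=1$ and, passing to a subsequence, that
$v_k\to v$. In the limit $\sigma_v$ fixes $W(g)_p$. So the complement of
$\calO$ is closed.

It remains to prove density. Given $g$, take coordinates centred at $p$
with $g_{ij}(p)=\delta_{ij}$, and a cutoff function $\chi$ supported in
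the chart and equal to $1$ near $p$. In coordinates, $R_{ijkl}$ is the sum
of $L(g)_{ijkl}$ and a smooth function of the $g_{ab}$ and their first
derivatives, where
\[
L(h)_{ijkl}=\tfrac12\big(\partial_j\partial_kh_{il}
+\partial_i\partial_lh_{jk}-\partial_i\partial_kh_{jl}
-\partial_j\partial_lh_{ik}\big).
\]
Therefore, if the $h_{ij}=h_{ji}$ are homogeneous polynomials of degree
$d\geq2$ with small coefficients, $g+\chi h$ is a metric and
\begin{equation}\label{perturb}
R(g+\chi h)=R(g)+L(h)+O(|x|^{d-1}).
\end{equation}

\subsection{Density in dimensions $n\geq4$}

For $A\in\calW$ take the usual quadratic term of a metric in normal
coordinates,
\[
h_{ik}=-\tfrac13\sum_{a,b}A_{iakb}\,x_ax_b .
\]
Then $\partial_j\partial_lh_{ik}=\partial_i\partial_kh_{jl}
=-\frac13(A_{ijkl}+A_{ilkj})$, and \eqref{weylspace} gives
\[
L(h)_{ijkl}=\tfrac13\big(2A_{ijkl}-A_{iklj}-A_{iljk}\big)=A_{ijkl}.
\]
The metric at $p$ has not changed and $A$ is trace-free, so
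\eqref{perturb} yields
\[
W(g+\chi h)_p=W(g)_p+A .
\]
By Lemma \ref{thin} there are arbitrarily small $A$ for which this tensor
lies outside $\calE$, that is, $g+\chi h\in\calO$. As $A\to0$ these
metrics tend to $g$ in $C^\infty$.

\subsection{Density in dimension $3$}

Put
\[
h=-\frac13\begin{pmatrix}0&x_3^3&0\\ x_3^3&0&-x_1^3\\ 0&-x_1^3&0
\end{pmatrix},\qquad
B=\begin{pmatrix}0&x_3&0\\ x_3&0&-x_1\\ 0&-x_1&0\end{pmatrix},
\]
and $g_t=g+t\chi h$ for small $t$. The Euclidean trace and divergence of
$h$ are zero, so
\[
\sum_iL(h)_{ijil}=-\tfrac12\sum_i\partial_i^2h_{jl}=B_{jl}.
\]
Thus \eqref{perturb} gives $\Ric(g_t)=\Ric(g)+tB+O(|x|^2)$. Since $B$ is
trace-free, we also have $S(g_t)=S(g)+tB+O(|x|^2)$. The metric, the
Christoffel symbols and $S$ are unchanged at $p$, so $(\nabla_kS)_{li}$
changes there by $t\,\partial_kB_{li}$. At $p$, formula \eqref{defCY}
reads $CY_{ij}=\sum_{k,l}\epsilon_{klj}(\nabla_kS)_{li}$, with
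$\epsilon_{klj}$ the permutation symbol. Hence the $i$-th row of $CY_p$
changes by $t$ times the curl of the $i$-th column of $B$:
\[
CY(g_t)_p=CY(g)_p+t\diag(-1,2,-1).
\]
The determinant of this matrix is a cubic polynomial in $t$ with leading
coefficient $2$. So $g_t\in\calO$ for all small $t\neq0$, and $g_t\to g$
in $C^\infty$ as $t\to0$. This completes the proof of Theorem
\ref{size}.\qed

\end{document}
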